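\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\om}{{\omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Monotone manifolds with arbitrary minimal Chern number]{Monotone symplectic manifolds with arbitrary minimal Chern number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the minimal Chern number of a closed positively monotone symplectic manifold $(M^{2n},\om)$ is bounded neither by $n+1$ nor by any other function of $n$. Monotonicity is understood as in Floer theory, as a condition on spheres. For all $n\ge 2$ and $N\ge 1$ we construct a projective example with minimal Chern number $N$. It contains no rational curve, and the monotonicity relation holds on all surfaces up to any prescribed genus. More generally, we realize every possible group of spherical periods of the pair $([\om],c_1)$ on which $c_1$ is non-zero. Conversely, for projective manifolds and for symplectic 4-manifolds we prove that a monotone class with $N>n+1$ always differs from a symplectically aspherical class by a multiple of $c_1$. The simply connected case remains open.
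\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed connected symplectic manifold $(M^{2n},\om)$ is called (positively) monotone, if there is $\lambda>0$ such that $\la[\om],A\ra=\lambda\la c_1(M),A\ra$ for all $A\in\pi_2(M)$. If $c_1(M)$ does not vanish on $\pi_2(M)$, the positive generator $N$ of the group $\la c_1(M),\pi_2(M)\ra$ is called the minimal Chern number of $M$.

Monotone manifolds are the setting of Floer's work on the Arnold conjecture \cite{Floer}, and $2N$ is the period of the grading of Floer homology. The standard examples are Fano manifolds. For them $N\le n+1$ by Mori's theorem \cite{Mori}; see also the earlier bound of Kobayashi and Ochiai on the divisibility of $c_1$ \cite{KO}. This leads to the question whether
\begin{equation}
N\le n+1 \label{bound}
\end{equation}
holds on every closed monotone symplectic manifold.

Bounds of this kind are known under additional hypotheses. A dimension count gives $N\le 2n$ if the quantum product differs from the cup product, see \cite{MS}. Sabatini proved (\ref{bound}) in the presence of a Hamiltonian circle action with isolated fixed points \cite{Sabatini}. A symplectic 4-manifold with $[\om]=\lambda c_1$ in $H^2(M,\R)$ is diffeomorphic to a del Pezzo surface, by work of Ohta and Ono \cite{OO}. Fine and Panov showed that in higher dimensions this identity does not force $M$ to be K\"ahler \cite{FP}, but their examples satisfy (\ref{bound}). We know of no example in the literature which violates (\ref{bound}).

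In this note we answer the question negatively, in every dimension $2n\ge4$ and with every value of $N$. The construction is elementary. Its closest predecessor is due to Gompf \cite{Gompf}, who used branched covers to find symplectic forms which vanish on $\pi_2$ while $c_1$ does not. Adding a small multiple of $c_1$ to such a form makes it monotone. What remains is to control the values of $c_1$ on spheres. For this we use branched covers which are ample divisors in a product with $\PP^1$, so that their spheres are governed by the Lefschetz hyperplane theorem.

We stress what is not proved here. Our manifolds have infinite fundamental group, and they do not satisfy the stronger condition $[\om]=\lambda c_1$ in $H^2(M,\R)$. Whether (\ref{bound}) holds under that condition, and in particular for simply connected monotone manifolds, is left open for $n\ge3$. Our examples do show that it cannot be deduced from the monotonicity relation on surfaces of bounded genus.

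The note is organized as follows. In section 2 we introduce the group of spherical periods and the classes which vanish on surfaces of small genus. The basic hypersurface is constructed in section 3 (Proposition \ref{hyp}), and the construction is iterated in Proposition \ref{tower}. In section 4 we prove the main result (Theorem \ref{main}) and realize the groups of spherical periods (Theorem \ref{periods}). In section 5 we show that for projective manifolds and in dimension four the mechanism behind our examples is the only possible one (Theorems \ref{proj} and \ref{four}). Section 6 contains explicit examples.

\section{Spherical periods and $g$-trivial classes}

In this section we fix the terminology and describe the varieties from which our construction starts (Lemma \ref{base}).

All manifolds and surfaces are closed, connected and oriented. We write line bundles additively and use the same letter for a line bundle and its first Chern class. We set $K_M:=-c_1(M)$.

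\begin{definition}\label{gtriv}
Let $g\ge0$. A class $a\in H^2(M,\R)$ is called {\it $g$-trivial}, if $\la a,u_*[\Sigma]\ra=0$ for every continuous map $u:\Sigma\to M$ from a surface of genus at most $g$. A $0$-trivial class is called {\it aspherical}. A symplectic form $\om$ is called {\it $g$-monotone}, if $[\om]-\lambda c_1(M)$ is $g$-trivial for some $\lambda>0$.
\end{definition}

Thus monotone means $0$-monotone, and a $1$-monotone form is monotone on tori as well. The $g$-trivial classes form a vector space, and they are preserved by pull-back under continuous maps.

\begin{definition}
The {\it group of spherical periods} of $(M,\om)$ is
\begin{equation}
P(M,\om):=\{(\la[\om],A\ra,\la c_1(M),A\ra)\mid A\in\pi_2(M)\}\subset\R\oplus\Z. \label{per}
\end{equation}
\end{definition}

This group is finitely generated, being a quotient of a subgroup of $H_2(M,\Z)$. The form $\om$ is monotone with minimal Chern number $N$ if and only if $P(M,\om)=\Z\cdot(\lambda N,N)$ for some $\lambda>0$.

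\begin{lemma}\label{base}
Let $C$ be a smooth projective curve of genus greater than $\max(g,1)$, and let $B:=C^n$. Then $K_B$ is ample and $g$-trivial.
\end{lemma}

\begin{proof}
The class $K_B$ is the sum of the pull-backs of the ample class $K_C$ under the $n$ projections, so it is ample. It remains to see that a map $u:\Sigma\to C$ from a surface of genus at most $g$ has degree zero. If the degree were non-zero, then $u^*$ would be injective on $H^1(C,\Q)$ by Poincar\'e duality. This is impossible, since $b_1(\Sigma)<b_1(C)$.
\end{proof}

\begin{lemma}\label{open}
Let $M$ be a projective manifold, $a$ a K\"ahler class and $b$ a real class of type $(1,1)$. Then $Ra+b$ is a K\"ahler class for all large $R$. If $a$ is $g$-trivial, then $M$ contains no curve of geometric genus at most $g$.
\end{lemma}

\begin{proof}
Represent $a$ by a K\"ahler form and $b$ by a closed real $(1,1)$-form. The first assertion follows from the compactness of $M$. The second one holds because a K\"ahler form has positive integral over the normalization of any curve.
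\end{proof}

\section{Hypersurfaces in $X\times\PP^1$}

In this section we construct a branched cover of a projective manifold which has a new spherical class with prescribed Chern number (Proposition \ref{hyp}). Then we iterate the construction (Proposition \ref{tower}).

We use the following form of the Lefschetz hyperplane theorem, see \cite[\S3.1]{Lazarsfeld}, \cite[\S7]{Milnor}. If $Y$ is a smooth ample divisor in a projective manifold $Z$ of dimension $n+1$, then $\pi_i(Y)\to\pi_i(Z)$ is bijective for $i<n$ and surjective for $i=n$.

Let $X$ be a projective manifold of dimension $n\ge2$, and let $L$ be a very ample line bundle on $X$. Fix an integer $d\ge n$. For $s_0,\dots,s_d\in H^0(X,L)$ set
\begin{equation}
Y:=\Big\{(x,[z_0:z_1])\in X\times\PP^1\ \Big|\ \sum_{i=0}^d s_i(x)\,z_0^iz_1^{d-i}=0\Big\}. \label{defY}
\end{equation}
Denote by $\pi:Y\to X$ the projection and by $h$ the pull-back of $\Oo_{\PP^1}(1)$ to $Y$.

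\begin{proposition}\label{hyp}
For a general choice of $s_0,\dots,s_d$ the following assertions hold.

1. $Y$ is a connected projective manifold of dimension $n$, and $\pi$ is finite.

2. $K_Y=\pi^*(K_X+L)+(d-2)h$.

3. The map $\pi_*:\pi_1(Y)\to\pi_1(X)$ is an isomorphism, and the map
\begin{equation}
\pi_2(Y)\to\pi_2(X)\oplus\Z,\qquad A\mapsto(\pi_*A,\la h,A\ra), \label{surj}
\end{equation}
is surjective.
\end{proposition}

\begin{proof}
The left side of the equation in (\ref{defY}) is a general section of the very ample bundle $L\boxtimes\Oo_{\PP^1}(d)$. Hence $Y$ is smooth by Bertini's theorem. Since $n\ge2$, the Lefschetz theorem shows that $Y$ is connected, that $\pi_1(Y)\to\pi_1(X\times\PP^1)$ is bijective, and that $\pi_2(Y)\to\pi_2(X)\oplus\pi_2(\PP^1)$ is surjective. The group $\pi_2(\PP^1)$ is identified with $\Z$ by the degree of $\Oo_{\PP^1}(1)$. This proves the third assertion.

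Since $L$ has no base points and $d+1>n$, the general sections $s_0,\dots,s_d$ have no common zero. Every fiber of $\pi$ is therefore the zero set of a non-zero binary form. So $\pi$ is proper with finite fibers, that is, finite. This proves the first assertion.

The second assertion is the adjunction formula.
\end{proof}

The next lemma is needed only for the explicit classes in section 6.

\begin{lemma}\label{horner}
The line bundle $\pi^*L-h$ on $Y$ is globally generated.
\end{lemma}

\begin{proof}
Let $-1\le j\le d$. Dividing the equation in (\ref{defY}) by $z_0^{j+1}z_1^{d-j}$, we see that on $Y\cap\{z_0z_1\ne0\}$
\begin{equation}
\sum_{i\le j}s_i\,z_0^{i-j-1}z_1^{j-i}=-\sum_{i>j}s_i\,z_0^{i-j-1}z_1^{j-i}. \label{sigma}
\end{equation}
Both sides are homogeneous of degree $-1$ in $z$. The left side is regular where $z_0\ne0$, and the right side is regular where $z_1\ne0$. Hence they define a section $\sigma_j$ of $\pi^*L-h$, with $\sigma_{-1}=\sigma_d=0$. From the left side of (\ref{sigma}) we obtain
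$$z_0\sigma_j-z_1\sigma_{j-1}=s_j,\qquad 0\le j\le d.$$
A common zero of the $\sigma_j$ would thus project to a common zero of the $s_j$, and there is none.
\end{proof}

\begin{proposition}\label{tower}
Let $B$ be a projective manifold of dimension $n\ge2$ with an ample line bundle $H$. Let $r\ge1$, let $m_1,\dots,m_r\ge n-2$ be integers, and fix a residue class modulo a positive integer $N$. Then there are a projective manifold $M$ of dimension $n$, a finite morphism $p:M\to B$, line bundles $h_1,\dots,h_r$ on $M$, and an integer $k$ in the given residue class, with the following properties.

1. The map $p_*:\pi_1(M)\to\pi_1(B)$ is an isomorphism.

2. The map $(h_1,\dots,h_r):\pi_2(M)\to\Z^r$ is surjective.

3. We have
\begin{equation}
K_M=p^*(K_B+kH)+\sum_{i=1}^r m_ih_i. \label{canon}
\end{equation}
\end{proposition}

\begin{proof}
Set $M_0:=B$. Suppose that a finite morphism $p_{i-1}:M_{i-1}\to B$ has been constructed. The pull-back of an ample bundle under a finite morphism is ample. Hence $k_ip_{i-1}^*H$ is very ample for every sufficiently large integer $k_i$. We apply Proposition \ref{hyp} with
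$$X=M_{i-1},\qquad L=k_ip_{i-1}^*H,\qquad d=m_i+2.$$
We denote the resulting manifold by $M_i$ and its line bundle $h$ by $h_i$. We use the same notation for the pull-backs of $h_i$ to the later stages.

Put $M:=M_r$ and $k:=k_1+\dots+k_r$. Since $k_r$ is only required to be large, we can arrange that $k$ lies in the given residue class. The three assertions follow by induction from Proposition \ref{hyp}. For the second one, note that by (\ref{surj}) every element of $\pi_2(M_{i-1})$ lifts to an element of $\pi_2(M_i)$ on which $h_i$ takes any prescribed value.
\end{proof}

\section{Realization of the minimal Chern number}

In this section we show that (\ref{bound}) fails in every dimension $2n\ge4$ (Theorem \ref{main}). We also determine the groups of spherical periods on which $c_1$ is non-zero (Theorem \ref{periods}).

\begin{theorem}\label{main}
Let $n\ge2$, $N\ge1$ and $g\ge0$ be integers. There is a projective manifold $M$ of complex dimension $n$ with a K\"ahler form $\om$ in an integral class such that the following assertions hold.

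1. The class $[\om]-c_1(M)$ is $g$-trivial. In particular, $(M,\om)$ is monotone with $\lambda=1$.

2. The minimal Chern number of $M$ equals $N$, and $c_1(M)$ is divisible by $N$ in $H^2(M,\Z)$.

3. $M$ contains no curve of geometric genus at most $g$.
\end{theorem}

\begin{proof}
Let $B$ be as in Lemma \ref{base}. We apply Proposition \ref{tower} with
$$H=K_B,\qquad r=2,\qquad m_1=Nn,\qquad m_2=N(n+1),\qquad k\equiv-1\pmod N.$$
Write $k+1=Nl$ and $a:=p^*K_B$. The class $a$ is ample because $p$ is finite, and it is $g$-trivial by Lemma \ref{base}. Formula (\ref{canon}) reads
\begin{equation}
c_1(M)=-N\big(la+nh_1+(n+1)h_2\big). \label{c1}
\end{equation}

By Lemma \ref{open} there are an integer $R$ and a K\"ahler form $\om$ with
\begin{equation}
[\om]=Ra+c_1(M). \label{omega}
\end{equation}
Since $\om$ is compatible with the complex structure, the first Chern class of $(M,\om)$ is $c_1(M)$. So the first assertion follows from (\ref{omega}).

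The divisibility of $c_1(M)$ is visible in (\ref{c1}). The class $a$ vanishes on $\pi_2(M)$, and $(h_1,h_2)$ maps $\pi_2(M)$ onto $\Z^2$. Therefore
$$\la c_1(M),\pi_2(M)\ra=N\big(n\Z+(n+1)\Z\big)=N\Z.$$
This proves the second assertion.

The third assertion follows from Lemma \ref{open} applied to $a$. This completes the proof of Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{gw}
For all $n\ge2$ and $N\ge1$ there is a closed monotone symplectic $2n$-manifold with minimal Chern number $N$ whose genus zero Gromov--Witten invariants vanish in all non-zero classes. In particular, it is not symplectically uniruled, and its quantum product is the cup product.
\end{corollary}

\begin{proof}
For the integrable complex structure of the manifold in Theorem \ref{main}, all stable maps of genus zero are constant.
\end{proof}

\begin{theorem}\label{periods}
Let $B$ be a projective manifold of dimension $n\ge2$ with $\pi_2(B)=0$. Let $\Gamma\subset\R\oplus\Z$ be a finitely generated subgroup which is not contained in $\R\oplus0$. Then there is a projective manifold $M$ of dimension $n$ with a K\"ahler form $\om$ such that $\pi_1(M)\cong\pi_1(B)$ and $P(M,\om)=\Gamma$.
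\end{theorem}

\begin{proof}
Let $\gamma_2,\dots,\gamma_r$ generate $\Gamma$. By assumption $\Gamma$ contains elements $\gamma$ with arbitrarily negative second coordinate. The elements $\gamma,\gamma+\gamma_2,\dots,\gamma+\gamma_r$ again generate $\Gamma$. Hence $\Gamma$ has generators
$$(t_1,-m_1),\dots,(t_r,-m_r)\qquad\text{with all } m_i\ge n-2.$$

Apply Proposition \ref{tower} to these $m_i$ and to any ample $H$. By Lemma \ref{open} there is a K\"ahler form $\om$ with
$$[\om]=R\,p^*H+\sum_i t_ih_i$$
for some $R$. Classes pulled back from $B$ vanish on $\pi_2(M)$. So for $A\in\pi_2(M)$ formula (\ref{canon}) gives
$$(\la[\om],A\ra,\la c_1(M),A\ra)=\sum_i\la h_i,A\ra\,(t_i,-m_i).$$
The integers $\la h_i,A\ra$ are arbitrary by Proposition \ref{tower}.2. Hence $P(M,\om)=\Gamma$.
\end{proof}

\begin{remark}\label{rem1}
1. In the notation of Theorem \ref{main}, the classes $a+tc_1(M)$ are K\"ahler for small $|t|$. They are positively monotone for $t>0$, aspherical for $t=0$ and negatively monotone for $t<0$. Thus the sign of the monotonicity constant is not invariant under deformation. The case $t=0$ is the phenomenon found by Gompf \cite{Gompf}.

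2. The restriction $n\ge2$ is necessary, since $S^2$ is the only closed oriented surface with $\pi_2\ne0$.

3. Our examples satisfy $c_1\cdot[\om]^{n-1}<0$, because $K_M$ is ample by (\ref{c1}). A different failure of Fano behaviour was found by Wu \cite{Wu}, who constructed aspherical symplectic manifolds with $c_1\cdot[\om]^{n-1}>0$ in all dimensions $2n\ge10$. On those manifolds $c_1$ vanishes on $\pi_2$.
\end{remark}

\section{Projective manifolds and 4-manifolds}

In this section we prove two converses to Theorem \ref{main}. In the projective case and in dimension four, a monotone form violating (\ref{bound}) always has a class of the shape (\ref{omega}) (Theorems \ref{proj} and \ref{four}). In particular, the fundamental group has to be infinite (Corollary \ref{ess}).

We use the following part of Mori's cone theorem \cite{Mori}. If the canonical class of a projective manifold of dimension $n$ is not nef, then the manifold contains a rational curve $C$ with $0<\la c_1,[C]\ra\le n+1$.

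\begin{theorem}\label{proj}
Let $M$ be a projective manifold of dimension $n$ with minimal Chern number $N>n+1$, and let $g\ge0$. Then $M$ has a $g$-monotone K\"ahler form if and only if it has a $g$-trivial K\"ahler class. More precisely, $[\om]-\lambda c_1(M)$ is a K\"ahler class for every K\"ahler form $\om$ and every $\lambda\ge0$.
\end{theorem}

\begin{proof}
The value of $c_1(M)$ on a rational curve is a multiple of $N$, so it does not lie in the interval $(0,n+1]$. By Mori's theorem $K_M$ is nef. The sum of a K\"ahler class and a nef class is K\"ahler. This proves the last assertion, and hence the ``only if'' part. Conversely, if $a$ is a $g$-trivial K\"ahler class, then $Ra+c_1(M)$ contains a $g$-monotone K\"ahler form for large $R$ by Lemma \ref{open}.
\end{proof}

In dimension four Mori's theorem is replaced by the following known facts about a minimal symplectic 4-manifold $(M,\om)$.
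\begin{enumerate}
\item[(a)] If $b^+(M)>1$, then $K_M$ is dual to a disjoint union, possibly empty, of embedded symplectic surfaces (Taubes \cite{Taubes}).
\item[(b)] If $C$ is an embedded symplectic surface with $C^2\ge0$, then for all $t\ge0$ the class $[\om]+t\,PD[C]$ contains a symplectic form which equals $\om$ outside a given neighborhood of $C$ (inflation, Lalonde and McDuff \cite{LM}, \cite{McDuff}).
\item[(c)] If $b^+(M)=1$ and $M$ is neither rational nor ruled, then $K_M^2\ge0$ and $K_M\cdot[\om]\ge0$ (Liu \cite{Liu}).
\item[(d)] If $b^+(M)=1$, then every real class of positive square contains a symplectic form (Li and Liu \cite{LL}).
\end{enumerate}

\begin{theorem}\label{four}
Let $(M^4,\om)$ be a monotone symplectic 4-manifold with constant $\lambda$ and minimal Chern number $N>3$. Then the aspherical class $[\om]-\lambda c_1(M)$ contains a symplectic form.
\end{theorem}

\begin{proof}
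No spherical class has Chern number $1$, $2$ or $3$. Hence $M$ is minimal, and it is neither rational nor ruled.

Let $b^+(M)>1$, and let $C_1,\dots,C_s$ be the surfaces given by (a). They are disjoint, so $K_M\cdot C_i=C_i^2$. The adjunction formula then gives $C_i^2=g(C_i)-1$. Since $M$ is minimal, $C_i^2\ge0$ for all $i$. Applying (b) in disjoint neighborhoods of the $C_i$, we obtain a symplectic form in the class $[\om]+\lambda K_M$.

Let $b^+(M)=1$. By (c) we have $([\om]+\lambda K_M)^2\ge[\om]^2>0$, and the assertion follows from (d).
\end{proof}

\begin{corollary}\label{ess}
Let $(M^{2n},\om)$ be monotone with $N>n+1$. Assume that $n=2$, or that $M$ is projective and $\om$ is K\"ahler. Then there is a class $b\in H^2(\pi_1(M),\R)$ with $b^n\ne0$.
\end{corollary}

\begin{proof}
By Hopf's exact sequence $\pi_2(M)\to H_2(M)\to H_2(\pi_1(M))\to0$, an aspherical class is the pull-back of a class $b\in H^2(\pi_1(M),\R)$. By Theorems \ref{proj} and \ref{four}, the $n$-th power of the aspherical class $[\om]-\lambda c_1(M)$ is non-zero.
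\end{proof}

\section{Examples}

In this section we write down the simplest manifolds violating (\ref{bound}), together with explicit K\"ahler classes (Proposition \ref{abel}). We also note a consequence for monotone Lagrangian submanifolds (Proposition \ref{lag}).

\begin{proposition}\label{abel}
Let $X$ be an abelian variety of dimension $n\ge2$ with a very ample line bundle $L$, and let $N\ge\max(1,n-2)$. Let $Y\subset X\times\PP^1$ be a general hypersurface (\ref{defY}) with $d=N+2$. Then the class
\begin{equation}
(N+1)\pi^*L-Nh \label{expl}
\end{equation}
is ample. Every K\"ahler form in this class is monotone, the minimal Chern number of $Y$ is $N$, and $\pi_1(Y)\cong\Z^{2n}$.
\end{proposition}

\begin{proof}
The class (\ref{expl}) equals $\pi^*L+N(\pi^*L-h)$. The first summand is ample since $\pi$ is finite. The second is globally generated by Lemma \ref{horner}. Hence the sum is ample.

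By Proposition \ref{hyp}.2 we have $c_1(Y)=-\pi^*L-Nh$. Since $\pi_2(X)=0$, both this class and (\ref{expl}) coincide with $-Nh$ on $\pi_2(Y)$. The remaining assertions follow from Proposition \ref{hyp}.3.
\end{proof}

For instance, take $n=2$ and $N=4$. Then $Y$ is a six-sheeted branched cover of an abelian surface. Let $\ell$ be the self-intersection number of $L$ on $X$. On $Y$ we have
$$(\pi^*L)^2=6\ell,\qquad \pi^*L\cdot h=\ell,\qquad h^2=0.$$
For $[\om]=5\pi^*L-4h$ this gives
$$[\om]^2=110\,\ell,\qquad c_1\cdot[\om]=-46\,\ell,\qquad c_1^2=14\,\ell.$$
Thus $Y$ is a positively monotone surface of general type, and its minimal Chern number exceeds that of $\PP^2$. There is no conflict with \cite{OO}, since $[\om]-c_1=6\pi^*L$ is non-zero in $H^2(Y,\R)$.

Recall that a Lagrangian submanifold $\Lambda\subset W$ is called monotone, if on $\pi_2(W,\Lambda)$ the symplectic area is a positive multiple of the Maslov index.

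\begin{proposition}\label{lag}
For all $n\ge2$ and $N\ge1$ there is a closed symplectic $4n$-manifold containing a closed monotone Lagrangian submanifold with minimal Maslov number $2N$.
\end{proposition}

\begin{proof}
Let $(M,\om)$ be as in Theorem \ref{main}, and let $\Lambda$ be the diagonal in $(M\times M,\om\oplus-\om)$. The two components of a disk with boundary on $\Lambda$ glue to a sphere $A$ in $M$, and every sphere arises in this way. The area of the disk is $\la[\om],A\ra$, and its Maslov index is $2\la c_1(M),A\ra$. The assertion now follows from Theorem \ref{main}.
\end{proof}

\end{document}
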